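\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\ud{\,\mathrm{d}}
\def\ve{\varepsilon}
\def\y{\mathbf{y}}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\supp}{supp}
\newcommand{\lsm}{\lambda_{\mathrm{Sm}}}
\newcommand{\lbub}{\lambda_{\mathrm{bub}}}

\begin{document}

\title{Decay rate of the survival probability of a Brownian particle among slowly moving traps in three and more dimensions}
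\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Brownian particle of diffusivity $D_A$ in $\R^d$, $d\ge3$, avoids a Poisson field of Brownian traps of diffusivity $D_B$ up to time $t$ with probability $e^{-\lambda t+o(t)}$. When the traps are slow, the known upper and lower bounds for $\lambda$ are of different orders. The rate $\lambda$ is determined here to leading order as $D_B/D_A\to0$, uniformly in the density and the radius of the traps. Two regimes appear: i) at a fixed density $\rho$, the bound of Blythe and Bray is sharp, and $\lambda\sim K_dD_A^{1-2/d}(\rho D_B)^{2/d}$ with an explicit $K_d$; ii) at low density, a variational formula of Pekar type interpolates between this law and Smoluchowski's rate, with a sharp transition exactly when $d\ge4$. As a consequence, $\lambda$ is identified for all values of the parameters up to constants depending only on $d$.
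\end{abstract}

\section{Introduction}\label{sec1}

Let $X=(X_t)_{t\ge0}$ be a Brownian motion in $\R^d$ with generator $D_A\Delta$, started at the origin. Let $\{y_i\}$ be a Poisson point process of intensity $\rho$, and let $Y^1,Y^2,\dots$ be Brownian motions with generator $D_B\Delta$, also started at the origin. All these objects are independent. We regard $y_i+Y^i_t$ as the center of a moving \textit{trap} of radius $a$ and consider the annealed \textit{survival probability}
\begin{equation}\label{defS}
S(t):=\P\bigl(|X_s-y_i-Y^i_s|>a\ \text{ for all } s\le t \text{ and all } i\bigr).
\end{equation}
This is the trapping reaction $A+B\to B$ of chemical kinetics, whose study goes back to Smoluchowski \cite{Sm}. It is also the tail of the detection time of a Brownian target in a mobile geometric graph \cite{PSSS}. If $D_B=0$, then $-\log S(t)$ is asymptotic to a known multiple of $t^{d/(d+2)}$ by the theorem of Donsker and Varadhan \cite{DV75}. If $D_B>0$, it has order $\sqrt t$, $t/\log t$ and $t$ for $d=1$, $d=2$ and $d\ge3$, respectively; see Bramson and Lebowitz \cite{BL} for the lattice version. For $d\le2$ the leading constant was found by Bray and Blythe \cite{BB1,BB2} and established rigorously in \cite{DGRS,PSSS}, and it does not depend on $D_A$. We refer to \cite{ADS} for a survey.

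This paper concerns the remaining case $d\ge3$ and the \textit{decay rate}
\begin{equation}\label{deflambda}
\lambda=\lambda(D_A,D_B,\rho,a):=-\lim_{t\to\infty}\frac1t\log S(t),\qquad D_A,D_B,\rho,a>0.
\end{equation}
Write $\cp(r):=(d-2)|\mathbb{S}^{d-1}|r^{d-2}$ for the capacity of a ball of radius $r$, and $j^2$ for the principal Dirichlet eigenvalue of $-\Delta$ in the unit ball. It is known that
\begin{equation}\label{known}
D_B\rho\cp(a)\le\lambda\le\min\{\lsm,\lbub\},
\end{equation}
where
\[
\lsm:=(D_A+D_B)\rho\cp(a),\qquad \lbub:=\min_{R>0}\Bigl\{\frac{D_Aj^2}{R^2}+D_B\rho\cp(R+a)\Bigr\}.
\]
The lower bound is the \textit{Pascal principle}, according to which a particle at rest survives longest \cite{MOBC,DGRS,PS}. The quantity $\lsm$ is Smoluchowski's rate; see \cite{SZA,BMS} for its status when both species move. The quantity $\lbub$ is the cost of keeping the particle inside a ball which no trap enters, a ``bubble''. This is the strategy of Blythe and Bray \cite{BB2}, who observed that the resulting upper and lower bounds meet only when $d\le2$.

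The gap in \eqref{known} is unbounded. As $D_B\to0$, the left side has order $D_B$ and the right side has order $D_B^{2/d}$. Slow traps were discussed heuristically in chemical physics (see e.g.\ \cite{BMS}), but we know of no proof of a lower bound of larger order than $D_B$. We therefore ask:
\begin{itemize}
\item[\textbf{(A)}] What is the asymptotic behavior of $\lambda$ when $D_B/D_A\to0$?
\end{itemize}
The answer is governed by the two dimensionless numbers
\begin{equation}\label{deftheta}
\ve:=\frac{D_B}{D_A},\qquad \theta:=\ve\rho\,\bigl(\rho\cp(a)\bigr)^{-d/2}.
\end{equation}
We prove in Theorem \ref{main} that if $\ve\to0$ and $\theta\to0$, then $\lambda\sim\lbub$. For instance, if $d=3$ and $D_A,\rho,a$ are fixed, then
\[
\lambda\sim 3\,(2\pi^2\rho D_B)^{2/3}D_A^{1/3}\quad\text{as } D_B\to0 .
\]
If $\ve\to0$ and $\theta$ stays away from $0$, then $\lambda\sim P(\theta)\lsm$, where $P(\theta)\in(0,1]$ is given by the variational problem \eqref{defP}. Together, the two statements cover every sequence of parameters with $\ve\to0$.

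A difficulty is that \textit{the limit $t\to\infty$ is taken first.} The traps then move over arbitrarily large distances, however slow they are, and the theory of static obstacles does not apply directly. We bound $\lambda$ from below by the ground state energy of the particle and the traps together. Holding the traps fixed, we replace the energy of the particle by a random Dirichlet eigenvalue, and only afterwards average over the traps. The energy of the traps serves two purposes in this average. It charges a Fisher information for their macroscopic density profile, and it prevents them from forming microscopic clusters, which would lower their total capacity.

Several ingredients come from mathematical physics. The overall picture is that of the strongly coupled polaron \cite{DV83,LT}, which also appears in the study of moving catalysts \cite{GdH}. Functionals similar to \eqref{defP} are used as mean-field approximations for an impurity in a Bose condensate \cite{BBT}. Our treatment of small traps uses Dyson's lemma \cite{Dy} and the splitting of the kinetic energy in \cite{LS}, and it produces the potential familiar from homogenization in perforated domains \cite{CM}. Proposition \ref{fisher} is an infinite-volume counterpart of the lower semicontinuity of the mean Fisher information \cite{HM,Ro}. We prove all of these steps in the form in which they are needed.

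The uniformity of the answer to Question \textbf{(A)} allows us to settle a second question as well:
\begin{itemize}
\item[\textbf{(B)}] What is the order of magnitude of $\lambda$ for arbitrary $D_A$, $D_B$, $\rho$ and $a$?
\end{itemize}
Theorem \ref{order} shows that the upper bound in \eqref{known} is always correct up to a factor depending only on $d$. We do not obtain a closed formula for $\lambda$ at fixed values of the parameters.

Section \ref{sec2} studies the function $P$. Section \ref{sec3} relates $\lambda$ to a many-particle energy, and Section \ref{sec4} analyzes trap configurations for which this energy is bounded. Questions \textbf{(A)} and \textbf{(B)} are answered in Sections \ref{sec5} and \ref{sec6}, respectively.

\section{Capacity and a variational problem of Pekar type}\label{sec2}

From now on $d\ge3$ and $2^*:=2d/(d-2)$. We write $\|\cdot\|_p$ for the $L^p$ norm with respect to Lebesgue measure, $\|\cdot\|:=\|\cdot\|_2$, and $B_r:=B(0,r)$ for the open ball. The letter $C$ stands for constants which may change from line to line. Let
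\[
\cS:=\bigl\{\psi:\R^d\to[0,\infty):\ \psi-1\in L^{2^*}(\R^d),\ \nabla\psi\in L^2(\R^d)\bigr\}.
\]
For $\psi\in\cS$, the function $\psi^2$ will play the role of a relative density of traps.

We first list some classical facts. Part (i) is in Chapter 8 of \cite{LL}, parts (ii) and (iii) follow from the P\'olya--Szeg\H{o} inequality, and (iv) is the Brunn--Minkowski inequality.

\begin{lemma}\label{classical}
\begin{enumerate}[(i)]
\item If $\psi\in\cS$, then $\|\psi-1\|_{2^*}\le C\|\nabla\psi\|$, and there are $h_n\in C_c^\infty(\R^d)$ with $\|\nabla(1-\psi-h_n)\|\to0$.
\item If $\phi\in H^1(\R^d)$ vanishes a.e.\ outside a set of measure at most $|B_R|$, then $\|\nabla\phi\|^2\ge j^2R^{-2}\|\phi\|^2$.
\item If $\psi\in\cS$ and $\psi\le\eta<1$ a.e.\ on a set of measure at least $|B_R|$, then $\|\nabla\psi\|^2\ge(1-\eta)^2\cp(R)$.
\item If $U$ is closed and $|U|=|B_R|>0$, then $|U+B_a|\ge|B_{R+a}|$.
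\end{enumerate}
\end{lemma}

For $0<r<r'$, the Lipschitz function
\begin{equation}\label{defg}
g_{r,r'}(x):=\min\Bigl\{1,\frac{(1-(r/|x|)^{d-2})_+}{1-(r/r')^{d-2}}\Bigr\}
\quad\text{satisfies}\quad \|\nabla g_{r,r'}\|^2=\frac{\cp(r)}{1-(r/r')^{d-2}} .
\end{equation}
It vanishes on $\overline{B}_r$ and equals $1$ outside $B_{r'}$.

The class $\cS$ arises from large tori as follows. We identify the torus $\T_L$ of side $L$ with $[-L/2,L/2)^d$.

\begin{lemma}\label{torus}
Let $L_k\to\infty$, and let $0\le u_k\in H^1(\T_{L_k})$ satisfy $L_k^{-d}\|u_k\|^2\to1$ and $\sup_k\|\nabla u_k\|<\infty$. Then $(u_k)$ is bounded in $L^2_{\mathrm{loc}}(\R^d)$, and a subsequence converges in $L^2_{\mathrm{loc}}(\R^d)$ to some $\psi\in\cS$ with $\|\nabla\psi\|\le\liminf_k\|\nabla u_k\|$.
\end{lemma}

\begin{proof}
Let $\bar u_k$ be the mean of $u_k$. The Sobolev--Poincar\'e inequality $\|u_k-\bar u_k\|_{2^*}\le C\|\nabla u_k\|$ holds with $C$ independent of $L_k$, by scaling. H\"older's inequality gives $L_k^{-d}\|u_k-\bar u_k\|^2\le CL_k^{2-d}\to0$, so $\bar u_k\to1$. Thus $(u_k)$ is bounded in $H^1_{\mathrm{loc}}$. The claim follows from Rellich's theorem and the weak lower semicontinuity of norms.
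\end{proof}

For $\theta>0$, define
\begin{equation}\label{defP}
P(\theta):=\inf\Bigl\{\|\nabla\phi\|^2+\theta\|\nabla\psi\|^2+\int\phi^2\psi^2:\ \phi\in H^1(\R^d),\ \|\phi\|=1,\ \psi\in\cS\Bigr\}.
\end{equation}
For $a\ge0$, define $b(a):=\min_{R>0}\{j^2R^{-2}+\cp(R+a)\}$. The function $b$ is continuous and nondecreasing, and
\[
K_d:=b(0)=\frac{d\,j^2}{d-2}\Bigl(\frac{(d-2)\cp(1)}{2j^2}\Bigr)^{2/d}.
\]
In particular, $K_3=3(2\pi^2)^{2/3}$. The substitution $R\mapsto(\ve\rho)^{-1/d}R$ shows that
\begin{equation}\label{bubscale}
\lbub=D_A(\ve\rho)^{2/d}\,b\bigl(a(\ve\rho)^{1/d}\bigr).
\end{equation}

\begin{proposition}\label{propP}
\begin{enumerate}[(i)]
\item The infimum in \eqref{defP} is unchanged if $\phi$ and $1-\psi$ are required to be Lipschitz and compactly supported, with $\phi\ge0$ and $0\le\psi\le1$.
\item $P$ is continuous and nondecreasing, $0<P\le1$, and $P(\theta)\sim K_d\theta^{2/d}$ as $\theta\to0$.
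\item $P(\theta)\to1$ as $\theta\to\infty$. If $d=3$, then $P(\theta)<1$ for all $\theta$. If $d\ge4$, there is $\theta_c\in(0,\infty)$ such that $P(\theta)=1$ if and only if $\theta\ge\theta_c$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Replacing $(\phi,\psi)$ by $(|\phi|,\psi\wedge1)$ does not increase the functional. We then approximate $\phi$ in $H^1$, and approximate $1-\psi$ by the functions $(h_n\vee0)\wedge1$ with $h_n$ as in Lemma \ref{classical}(i). Along a subsequence these converge a.e., so the last term in \eqref{defP} converges by dominated convergence.

(ii) As an infimum of nondecreasing affine functions, $P$ is nondecreasing and concave, hence continuous. Taking $\psi\equiv1$ and spreading out $\phi$ gives $P\le1$. A dilation by the factor $\theta^{-1/d}$ gives
\begin{equation}\label{Pscaled}
\theta^{-2/d}P(\theta)=\inf\Bigl\{\|\nabla\phi\|^2+\|\nabla\psi\|^2+\theta^{-2/d}\int\phi^2\psi^2\Bigr\}.
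\end{equation}
Choosing the Dirichlet ground state of $B_R$ for $\phi$, and $\psi=g_{R,r'}$ with $r'\to\infty$, shows that \eqref{Pscaled} is at most $K_d$.

For the converse, let $\theta\to0$ and take pairs $(\phi,\psi)$ with $\phi\ge0$ which attain \eqref{Pscaled} up to $o(1)$. Fix $\eta\in(0,1)$, let $U:=\{\psi<\eta\}$, and define $R\ge0$ by $|B_R|=|U|$. Lemma \ref{classical}(iii) gives $\|\nabla\psi\|^2\ge(1-\eta)^2\cp(R)$, so $R$ stays bounded. Moreover,
\[
\int_{U^c}\phi^2\le(K_d+1)\eta^{-2}\theta^{2/d}=:\delta^4\to0 .
\]
It follows that $|\{\phi>\delta\}|\le|U|+\delta^2=:|B_{R'}|$ and $\|\phi\wedge\delta\|^2\le\delta^2|U|+\delta^4\to0$. Lemma \ref{classical}(ii) applied to $(\phi-\delta)_+$ yields $\|\nabla\phi\|^2\ge(1-o(1))j^2/R'^2$. Since $\cp(R')=\cp(R)+o(1)$, the quantity \eqref{Pscaled} is at least $(1-\eta)^2K_d-o(1)$. Letting $\eta\to0$ proves the asymptotic formula, and positivity follows by monotonicity.

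(iii) Let $h:=1-\psi\in[0,1]$, so that $\int\phi^2\psi^2\ge1-2\int\phi^2h$. For $q>d/2$, the H\"older and Gagliardo--Nirenberg inequalities give
\[
\int\phi^2h\le C\|\nabla\phi\|^{d/q}\|h\|_q .
\]
If $d\in\{3,4\}$, take $q=2^*$. Then $2\int\phi^2h\le\theta\|\nabla h\|^2+C\theta^{-1}\|\nabla\phi\|^{d-2}$. Hence $P(\theta)\ge1-C\theta^{-2}$ if $d=3$, and $P(\theta)=1$ for large $\theta$ if $d=4$.

If $d\ge5$, take $q=(d+2)/2\ge2^*$. Young's inequality and $h^q\le h^{2^*}$ give
\[
2\int\phi^2h\le\|\nabla\phi\|^2+C\|\nabla h\|^{2^*}.
\]
Suppose that $\theta\ge1$ and that the functional in \eqref{defP} is less than $1$. Then $\|\nabla h\|\le1$, so the functional is at least $1+(\theta-C)\|\nabla h\|^2$. This is impossible for large $\theta$. Together with (ii), this proves the existence of $\theta_c$ for $d\ge4$.

Finally, let $d=3$. Fix $\phi,h\in C_c^\infty$ with $\|\phi\|=1$, $0\le h\le1$ and $\int\phi^2h>0$. At the pair $\bigl(R^{-3/2}\phi(\cdot/R),\,1-sR^{-1}h(\cdot/R)\bigr)$ the functional equals
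\[
1+R^{-1}\Bigl(\theta s^2\|\nabla h\|^2-2s\int\phi^2h\Bigr)+O(R^{-2}),
\]
which is less than $1$ if $s>0$ is small and $R$ is large.
\end{proof}

\section{The decay rate and associated energy bounds}\label{sec3}

Let $Y$ be a copy of $Y^1$ independent of $X$, and let $\E_X$ and $\E_Y$ denote the expectations over $X$ and $Y$. A trap started at $y$ and moving along $Y$ meets the particle by time $t$ exactly when $y$ belongs to the Wiener sausage $W_t:=\bigcup_{s\le t}\overline B(X_s-Y_s,a)$. Hence
\begin{equation}\label{sausage}
S(t)=\E_X\bigl[\exp\bigl(-\rho\,\E_Y|W_t|\bigr)\bigr].
\end{equation}
The volume of the sausage is subadditive in time and $X$ has stationary independent increments. Therefore $S(t+s)\ge S(t)S(s)>0$, and the limit \eqref{deflambda} exists and is finite. It is nondecreasing in $a$, and Brownian scaling gives
\begin{equation}\label{scaling}
\lambda(D_A,D_B,\rho,a)=D_A\ell^{-2}\lambda(1,\ve,\rho\ell^d,a/\ell),\qquad \ell>0.
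\end{equation}
The rates $\lsm$ and $\lbub$ scale in the same way, while $\ve$ and $\theta$ are invariant.

We now pass to a finite system. Let $n:=\lceil\rho L^d\rceil$ and $\y=(y_1,\dots,y_n)$. Put
\[
\Omega_L:=\bigl\{(x,\y)\in\T_L^{1+n}:\ |x-y_i|>a\text{ for all }i\bigr\},\qquad
\cE(\Psi):=D_A\|\nabla_x\Psi\|^2+D_B\sum_{i=1}^n\|\nabla_{y_i}\Psi\|^2 .
\]
The form $\cE$ on $H_0^1(\Omega_L)$ generates the semigroup $(T_t)$ of the particle and $n$ traps on the torus, killed on leaving $\Omega_L$. The bottom of its spectrum is
\[
E_L:=\inf\{\cE(\Psi):\ \Psi\in C_c^\infty(\Omega_L),\ \|\Psi\|=1\}.
\]
Let $S_L(t):=L^{-nd}\int T_t1(x,\y)\ud\y$ be the survival probability with uniformly distributed traps. By translation invariance it does not depend on $x$.

\begin{lemma}\label{finite}
For each $t>0$, $S_L(t)\to S(t)$ as $L\to\infty$. Moreover, $\limsup_{L\to\infty}E_L\le\lambda$.
\end{lemma}

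\begin{proof}
With $\pi_L$ the projection onto $\T_L$, we have $S_L(t)=\E_X[(1-L^{-d}\E_Y|\pi_LW_t|)^n]$. Here $|\pi_LW_t|\le|W_t|$, with equality for large $L$, and $\E|W_t|<\infty$. Dominated convergence and \eqref{sausage} give the first claim. By the spectral theorem, $S_L(t)=L^{-(n+1)d}(1,T_t1)\le e^{-tE_L}$. Let $L\to\infty$ and then $t\to\infty$.
\end{proof}

All our upper bounds come from the following estimate.

\begin{proposition}\label{trial}
Let $\phi\ge0$ be Lipschitz and compactly supported, with $\|\phi\|=1$. Let $f:\R^d\times\R^d\to[0,1]$ be Lipschitz. Suppose that there is $r_0$ such that, for $x\in\supp\phi$, we have $f(x,y)=0$ if $|x-y|\le a$ and $f(x,y)=1$ if $|y|\ge r_0$. Then
\begin{equation}\label{trialbound}
\lambda\le D_A\|\nabla\phi\|^2+\rho\iint\phi(x)^2\bigl(D_A|\nabla_xf|^2+D_B|\nabla_yf|^2\bigr)\ud y\ud x .
\end{equation}
\end{proposition}

\begin{proof}
Let $L$ be large. For $x\in\supp\phi$, put $Z(x):=\int_{\T_L}f(x,y)^2\ud y\ge L^d-|B_{r_0}|$ and $\tilde f:=f/\sqrt Z$. Define
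\[
\Psi(x,\y):=\phi(x)\prod_{i=1}^n\tilde f(x,y_i).
\]
This function is Lipschitz and vanishes outside $\Omega_L$, so it lies in $H_0^1(\Omega_L)$. It satisfies $\|\Psi\|=1$ and $0\le\Psi\le CL^{-nd/2}\phi(x)$ with $C$ independent of $L$.

Since $\int\tilde f^2\ud y=1$, we have $\int\tilde f\,\nabla_x\tilde f\ud y=0$. Hence all cross terms in $\|\nabla_x\Psi\|^2$ vanish, and
\[
\cE(\Psi)=D_A\|\nabla\phi\|^2+n\iint\phi(x)^2\bigl(D_A|\nabla_x\tilde f|^2+D_B|\nabla_y\tilde f|^2\bigr)\ud y\ud x .
\]
Furthermore,
\[
\int|\nabla_x\tilde f|^2\ud y=\frac1Z\int|\nabla_xf|^2\ud y-\frac1{Z^2}\Bigl|\int f\,\nabla_xf\ud y\Bigr|^2 ,
\]
and $n/Z\to\rho$ uniformly on $\supp\phi$. So $\limsup_L\cE(\Psi)$ is at most the right side of \eqref{trialbound}. On the other hand, Jensen's inequality for the spectral measure of $\Psi$ gives
\[
e^{-t\cE(\Psi)}\le(\Psi,T_t\Psi)\le C^2\|\phi\|_\infty\|\phi\|_1\,S_L(t).
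\]
Let $L\to\infty$ using Lemma \ref{finite}, and then let $t\to\infty$.
\end{proof}

\begin{remark}\label{remknown}
The known bounds \eqref{known}, which we use below, can be read off at this point.

(1) Take $f(x,y)=g_{a,r'}(x-y)$ in \eqref{trialbound}, spread out $\phi$, and let $r'\to\infty$. This gives $\lambda\le\lsm$. Taking the Dirichlet ground state of $B_R$ for $\phi$ and $f(x,y)=g_{R+a,r'}(y)$ gives $\lambda\le\lbub$.

(2) Let $\gamma_L$ be the infimum of $\|\nabla u\|^2$ over $u\in H^1(\T_L)$ with $\|u\|^2=L^d$ and $u=0$ on $B_a$. Treating each variable $y_i$ separately gives $E_L\ge D_BnL^{-d}\gamma_L$. Lemmas \ref{torus} and \ref{classical}(iii) give $\liminf_L\gamma_L\ge\cp(a)$. Hence $\lambda\ge D_B\rho\cp(a)$ by Lemma \ref{finite}.
\end{remark}

\section{Trap configurations of bounded energy}\label{sec4}

In this section we fix $M>0$ and sequences $N_k\to\infty$, $L_k\to\infty$ and $n_k\in\mathbb N$ with $n_k/(N_kL_k^d)\to1$. Statements about the $k$th term are understood for large $k$. To a configuration $\y\in\T_{L_k}^{n_k}$ we attach the measure
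\[
\mu_k:=\frac1{N_k}\sum_{i=1}^{n_k}\delta_{y_i}.
\]
We view $\mu_k$ as an element of the Polish space $\mathcal M$ of Radon measures on $\R^d$ with the vague topology. For a Lipschitz function $F$ on $\T_{L_k}^{n_k}$, let
\[
J_k(F):=\frac1{N_k}\sum_{i=1}^{n_k}\|\nabla_{y_i}F\|^2 .
\]
The configurations will be random, under the following assumption:
\begin{itemize}
\item[$\mathcal H$:] $\y$ has law $\Q_k(\mathrm d\y)=\Phi_k(\y)^2\ud\y$, where $\Phi_k$ is Lipschitz, $\|\Phi_k\|=1$ and $\sup_kJ_k(\Phi_k)<\infty$.
\end{itemize}
We write $\E_k$ for the expectation under $\Q_k$.

Define $I:\mathcal M\to[0,\infty]$ by $I(\mu):=\|\nabla\psi\|^2$ if $\mu=\psi^2\ud y$ with $\psi\in\cS$, and $I(\mu):=\infty$ otherwise. By Lemma \ref{classical}(i) and Rellich's theorem, the sets $\{I\le c\}$ are compact.

\begin{proposition}\label{fisher}
Under Assumption $\mathcal H$, we have $\limsup_k\E_k[\mu_k(K)]<\infty$ for every compact set $K$, so the laws of $\mu_k$ are tight. If $\mu_k\to\mu$ in law, then
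\[
\E[I(\mu)]\le\liminf_kJ_k(\Phi_k).
\]
\end{proposition}

\begin{proof}
We begin with mean measures. Let $F\not\equiv0$ be Lipschitz. Under the law $F^2\ud\y/\|F\|^2$, the mean of $\mu_k$ has density $u^2$, where
\[
u(y)^2:=\frac1{N_k\|F\|^2}\sum_i\int F^2\big|_{y_i=y}\prod_{l\ne i}\mathrm dy_l .
\]
The function $u$ is the norm of a Lipschitz function with values in a Hilbert space. The gradient of such a norm is bounded by the norm of the gradient, which gives the inequality of \cite{HO}:
\begin{equation}\label{HOineq}
\|\nabla u\|^2\le J_k(F)/\|F\|^2,\qquad\text{while}\qquad \|u\|^2=n_k/N_k .
\end{equation}
Taking $F=\Phi_k$ and applying Lemma \ref{torus} proves the first claim.

Applied to $\Phi_k$ itself, \eqref{HOineq} controls only $I$ of the mean measure, which can be much smaller than $\E[I(\mu)]$. We therefore first localize the value of $\mu_k$. Fix $f_1,f_2,\ldots\in C_c^\infty(\R^d)$ which separate Radon measures, and put
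\[
I_m(\mu):=m\wedge\inf\bigl\{I(\nu):\ |\langle\nu-\mu,f_l\rangle|\le1/m\ \text{ for } l\le m\bigr\}.
\]
Since the sets $\{I\le c\}$ are compact, each $I_m$ is lower semicontinuous and $I_m\uparrow I$ pointwise. By monotone convergence it suffices to bound $\E[I_m(\mu)]$ for a fixed $m$.

Choose $\zeta\in C_c^\infty(-1,1)$ with $\sum_{z\in\Z}\zeta(\cdot-z)^2=1$, and let
\[
G_z(\mu):=\prod_{l=1}^m\zeta\bigl(2m\langle\mu,f_l\rangle-z_l\bigr),\qquad z\in\Z^m .
\]
Then $\sum_zG_z^2=1$. On the set $\{G_z\ne0\}$, each $\langle\mu,f_l\rangle$ lies in a closed interval $A_{z,l}$ of length $1/m$. Let $K$ be a compact set containing the supports of $f_1,\dots,f_m$. Then $\sum_z|\nabla_{y_i}G_z(\mu_k)|^2\le C_mN_k^{-2}\mathbf 1_K(y_i)$. Put $F_{k,z}:=G_z(\mu_k)\Phi_k$. The cross terms in the gradient of this product cancel after summation over $z$, so
\begin{equation}\label{IMS}
\sum_zJ_k(F_{k,z})\le J_k(\Phi_k)+C_mN_k^{-2}\,\E_k[\mu_k(K)]=J_k(\Phi_k)+o(1).
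\end{equation}

Since $G_z$ is bounded and continuous, $\|F_{k,z}\|^2\to p_z:=\E[G_z(\mu)^2]$. Suppose that $p_z>0$. Apply \eqref{HOineq} to $F_{k,z}$ and use Lemma \ref{torus} along a subsequence realizing $\liminf_kJ_k(F_{k,z})$. The corresponding mean measures converge, along a further subsequence, to some $\nu_z$ with
\[
p_zI(\nu_z)\le\liminf_kJ_k(F_{k,z}).
\]
Intervals are convex, so $\langle\nu_z,f_l\rangle\in A_{z,l}$ for $l\le m$. Hence $I_m\le I(\nu_z)$ on $\{G_z\neq0\}$, and
\[
\E\bigl[G_z(\mu)^2I_m(\mu)\bigr]\le\liminf_kJ_k(F_{k,z}).
\]
This is trivially true if $p_z=0$. Summing over $z$ and using Fatou's lemma and \eqref{IMS} completes the proof.
\end{proof}

The limit $\mu$ does not detect whether the traps form tiny clusters. For $\beta\in(0,1]$, call a trap $y_i\in B_M$ \textit{$\beta$-isolated} if no other trap lies at distance less than $2\beta N_k^{-1/d}$ from it. Let $Z_k(\beta)$ be $N_k^{-1}$ times the number of traps in $B_M$ which are not $\beta$-isolated.

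\begin{lemma}\label{cluster}
Under Assumption $\mathcal H$, there is a constant $C$ such that for all $\beta\in(0,1]$ and $\delta,H>0$,
\[
\limsup_k\Q_k\bigl(Z_k(\beta)>\delta\bigr)\le C\bigl(H^{2/d}\beta^2\delta^{-1}+H^{-1}\bigr).
\]
\end{lemma}

\begin{proof}
Fix $i$ and the points $y_l$, $l\ne i$, and suppose that at most $HN_k$ of these points lie in $B_{M+1}$. The set $A:=B_M\cap\bigcup_{l\ne i}B(y_l,2\beta N_k^{-1/d})$ then has measure at most $CH\beta^d$. By H\"older's inequality and the Sobolev inequality in $B_M$,
\[
\int_A\Phi_k^2\ud y_i\le CH^{2/d}\beta^2\int_{B_M}\bigl(|\nabla_{y_i}\Phi_k|^2+\Phi_k^2\bigr)\ud y_i .
\]
Integrate over the other variables, sum over $i$ and divide by $N_k$. We obtain
\[
\E_k\bigl[Z_k(\beta);\ \mu_k(B_{M+1})\le H\bigr]\le CH^{2/d}\beta^2\bigl(J_k(\Phi_k)+\E_k[\mu_k(B_M)]\bigr).
\]
The claim follows from Markov's inequality and the first part of Proposition \ref{fisher}.
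\end{proof}

We now hold the traps fixed. Given radii $a_k>0$, let
\[
\Lambda_k:=\inf\Bigl\{\|\nabla\phi\|^2:\ \phi\in C_c^\infty\Bigl(B_M\setminus\bigcup_i\overline B(y_i,a_k)\Bigr),\ \|\phi\|=1\Bigr\}\in(0,\infty].
\]
This is an upper semicontinuous, hence measurable, function of $\y$, and it depends on $\y$ only through $\mu_k$.

\begin{proposition}\label{frozen}
Consider deterministic configurations such that $\mu_k\to\mu=\psi^2\ud y$ in $\mathcal M$, where $\psi\in\cS$.
\begin{enumerate}[(i)]
\item Suppose that $N_k\cp(a_k)=1$, and that $z(\beta):=\limsup_kZ_k(\beta)$ tends to $0$ along a sequence $\beta\downarrow0$. Then, for every $\theta>0$,
\[
\liminf_k\Lambda_k+\theta I(\mu)\ge P(\theta).
\]
\item Suppose that $a_k=a$ for all $k$. Then $\liminf_k\Lambda_k+I(\mu)\ge b(a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that $\Lambda_k$ converges to its lower limit $\Lambda$ and that $\Lambda<\infty$. Choose admissible functions $\phi_k$ with $\|\nabla\phi_k\|^2\to\Lambda$. Along a further subsequence, $\phi_k\to\phi$ weakly in $H_0^1(B_M)$ and strongly in $L^2$. In particular, $\|\phi\|=1$.

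(i) Fix $\beta$ and let $s:=\beta N_k^{-1/d}$. The balls $B(y_i,s)$ around the $\beta$-isolated traps are disjoint. Their union $O_k$ satisfies $|O_k|\le|B_1|\beta^d\mu_k(B_M)\le C\beta^d$. We estimate the energy of $\phi_k$ inside and outside $O_k$ separately.

For $a_k<r\le s$ and $\omega\in\mathbb S^{d-1}$, the Cauchy--Schwarz inequality and the vanishing of $\phi_k$ on $\overline B(y_i,a_k)$ give
\[
\phi_k(y_i+r\omega)^2\le\frac{a_k^{2-d}}{d-2}\int_0^s|\nabla\phi_k(y_i+t\omega)|^2t^{d-1}\ud t .
\]
The same holds trivially for $r\le a_k$. Averaging over $y_i+r\omega\in B(y_i,s)$ yields Dyson's inequality
\[
\int_{B(y_i,s)}|\nabla\phi_k|^2\ge\frac{\cp(a_k)}{|B_s|}\int_{B(y_i,s)}\phi_k^2 .
\]
Put $V_k:=(N_k|B_s|)^{-1}\mathbf 1_{O_k}$, so that $0\le V_k\le C\beta^{-d}$. Since $\cp(a_k)=1/N_k$ and $\phi_k^2\to\phi^2$ in $L^1$, we get for every $H>0$
\[
\int_{O_k}|\nabla\phi_k|^2\ge\int V_k\phi_k^2\ge\int V_k\,(\phi^2\wedge H)-o(1).
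\]
Let $g\in C_c(B_M)$ with $0\le g\le H$. By uniform continuity, $\int V_kg$ differs by $o(1)$ from $N_k^{-1}\sum g(y_i)$, where the sum runs over the $\beta$-isolated traps. Hence
\[
\liminf_k\int V_k\,(\phi^2\wedge H)\ge\int\psi^2g-Hz(\beta)-C\beta^{-d}\|g-\phi^2\wedge H\|_1 .
\]
Letting $g\to\phi^2\wedge H$ almost everywhere, with $\beta$ still fixed, we find
\begin{equation}\label{inside}
\liminf_k\int_{O_k}|\nabla\phi_k|^2\ge\int\psi^2(\phi^2\wedge H)-Hz(\beta).
\end{equation}

For any vector field $F\in C_c^\infty(\R^d;\R^d)$, we have $|\nabla\phi_k|^2\ge2F\cdot\nabla\phi_k-|F|^2$, and also $|\int_{O_k}F\cdot\nabla\phi_k|\le\|F\|_\infty|O_k|^{1/2}\|\nabla\phi_k\|$. Therefore
\begin{equation}\label{outside}
\liminf_k\int_{O_k^c}|\nabla\phi_k|^2\ge\int\bigl(2F\cdot\nabla\phi-|F|^2\bigr)-C\|F\|_\infty\beta^{d/2}.
\end{equation}
Add \eqref{inside} and \eqref{outside} and let $\beta\downarrow0$ along the given sequence. Then let $F\to\nabla\phi$ in $L^2$ and $H\to\infty$. The result is $\Lambda\ge\|\nabla\phi\|^2+\int\phi^2\psi^2$, and (i) follows from the definition of $P$.

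(ii) Each $y\in\supp\mu$ is a limit of atoms of $\mu_k$, so $\phi=0$ a.e.\ on $B(y,a)$. Thus $\phi$ vanishes a.e.\ outside the closed set $U:=\{x:\operatorname{dist}(x,\supp\mu)\ge a\}$, and $|U|>0$. The set $U+B_a$ does not meet $\supp\mu$, so $\psi=0$ a.e.\ on it. It has finite measure because $\psi-1\in L^{2^*}$. Define $R$ by $|B_R|=|U|$. Lemma \ref{classical}(ii) gives $\Lambda\ge\|\nabla\phi\|^2\ge j^2R^{-2}$, while Lemma \ref{classical}(iii) and (iv) give $\|\nabla\psi\|^2\ge\cp(R+a)$.
\end{proof}

\section{Asymptotics of the decay rate when $D_B/D_A\to0$}\label{sec5}

This section answers Question \textbf{(A)}. Recall $\ve$ and $\theta$ from \eqref{deftheta}, and set $P(\infty):=1$.

\begin{theorem}\label{main}
Let $d\ge3$, and consider any sequence of parameters $(D_A,D_B,\rho,a)$ along which $\ve\to0$.
\begin{enumerate}[(i)]
\item If $\theta\to\theta_\infty\in(0,\infty]$, then $\lambda/\lsm\to P(\theta_\infty)$.
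\item If $\theta\to0$, then $\lambda/\lbub\to1$.
\end{enumerate}
In particular, for fixed $D_A$, $\rho$ and $a$,
\begin{equation}\label{fixeddensity}
\lambda\sim K_d\,D_A^{1-2/d}(\rho D_B)^{2/d}\quad\text{as } D_B\to0 .
\end{equation}
\end{theorem}

The main step is the following lower bound, in which the results of Section \ref{sec4} are combined.

\begin{proposition}\label{lower}
Let $\lambda_k:=\lambda(1,\ve_k,N_k,a_k)$, where $N_k\to\infty$.
\begin{enumerate}[(i)]
\item If $N_k\cp(a_k)=1$ and $N_k\ve_k\ge\vartheta>0$ for all large $k$, then $\liminf_k\lambda_k\ge P(\vartheta)$.
\item If $a_k=a$ and $N_k\ve_k=1$ for all $k$, then $\liminf_k\lambda_k\ge b(a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $\vartheta:=1$ in case (ii). Passing to a subsequence, we may assume that $\lambda_k$ converges to its lower limit $\lambda_*$ and that $\lambda_*<\infty$. By Lemma \ref{finite}, there are $L_k\ge k$ and real functions $\Psi_k\in C_c^\infty(\Omega_{L_k})$ with $\|\Psi_k\|=1$ and $\cE(\Psi_k)\le\lambda_k+1/k$. The number of traps is $n_k=\lceil N_kL_k^d\rceil$.

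We first localize the particle. Fix $M>0$ and a real $\chi\in C_c^\infty(B_M)$ with $\|\chi\|=1$ and $\|\nabla\chi\|^2\le2j^2M^{-2}$. For $z\in\T_{L_k}$, let $\Psi_k^z:=\chi(x-z)\Psi_k$. Since $\int\chi\nabla\chi=0$,
\[
\int\|\Psi_k^z\|^2\ud z=1,\qquad\int\cE(\Psi_k^z)\ud z=\cE(\Psi_k)+\|\nabla\chi\|^2 .
\]
So for some $z$ we have $\Psi_k^z\not\equiv0$ and $\cE(\Psi^z_k)\le(\cE(\Psi_k)+\|\nabla\chi\|^2)\|\Psi_k^z\|^2$. After translating all variables by $z$ and normalizing, we may thus assume that $\Psi_k$ is supported in $\{x\in B_M\}$ and that $\cE(\Psi_k)\le\lambda_k+1/k+2j^2M^{-2}$.

Next, we integrate over the particle with the traps held fixed. The function $\Phi_k(\y):=(\int\Psi_k(x,\y)^2\ud x)^{1/2}$ is Lipschitz, $\|\Phi_k\|=1$, and
\[
|\nabla_{y_i}\Phi_k|^2\le\int|\nabla_{y_i}\Psi_k|^2\ud x,\qquad \Lambda_k\Phi_k^2\le\int|\nabla_x\Psi_k|^2\ud x .
\]
Since $\ve_k\ge\vartheta/N_k$, integration over $\y$ gives
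\begin{equation}\label{key}
\E_k[\Lambda_k]+\vartheta J_k(\Phi_k)\le\lambda_k+1/k+2j^2M^{-2}.
\end{equation}
In particular, Assumption $\mathcal H$ holds.

Finally, we pass to the limit. By Proposition \ref{fisher}, the random elements $\bigl(\mu_k,(Z_k(1/q))_{q\in\mathbb N}\bigr)$ of $\mathcal M\times[0,\infty]^{\mathbb N}$ are tight. Along a subsequence, Skorokhod's theorem realizes them on one probability space so that they converge a.s.\ to some $(\mu,(z_q)_{q\in\mathbb N})$. The variables $Z_k(1/q)$ and $\Lambda_k$ remain the same measurable functions of $\mu_k$ as before. By Proposition \ref{fisher}, $I(\mu)<\infty$ a.s. The sequence $z_q$ is nonincreasing, and Lemma \ref{cluster} gives
\[
\P(z_q>\delta)\le C\bigl(H^{2/d}q^{-2}\delta^{-1}+H^{-1}\bigr).
\]
Letting $q\to\infty$ and then $H\to\infty$ shows that $z_q\to0$ a.s. Hence Proposition \ref{frozen} applies to almost every realization. By \eqref{key}, Fatou's lemma and Proposition \ref{fisher},
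\[
\lambda_*+2j^2M^{-2}\ge\E\bigl[\liminf_k\Lambda_k+\vartheta I(\mu)\bigr].
\]
The right side is at least $P(\vartheta)$ in case (i) and at least $b(a)$ in case (ii). It remains to let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By \eqref{scaling}, we may assume that $D_A=1$ and $\rho\cp(a)=1$. Write $N:=\rho$. Then $\lsm=1+\ve\to1$ and $N\ve=\theta$, so $N\to\infty$ and $a\to0$. Proposition \ref{lower}(i) gives $\liminf\lambda\ge P(\vartheta)$ for every $\vartheta<\theta_\infty$. By Proposition \ref{propP}, it follows that $\liminf\lambda\ge P(\theta_\infty)$.

If $\theta_\infty=\infty$, the matching upper bound is $\lambda\le\lsm$. If $\theta_\infty<\infty$, take $\phi$ and $\psi$ as in Proposition \ref{propP}(i), and apply Proposition \ref{trial} with
\[
f(x,y):=\psi(y)\,g(x-y),\qquad g:=g_{a,\sqrt a}.
\]
By \eqref{defg}, the function $N|\nabla g|^2$ is supported in $\overline B_{\sqrt a}$ and its integral tends to $1$. Hence
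\[
N\iint\phi(x)^2|\nabla_xf|^2\ud y\ud x\to\int\phi^2\psi^2 .
\]
Also $\|\nabla g\|\to0$, so
\[
N\ve\iint\phi(x)^2|\nabla_yf|^2\ud y\ud x\le\theta\bigl(\|\nabla\psi\|+\|\nabla g\|\bigr)^2\to\theta_\infty\|\nabla\psi\|^2 .
\]
Taking the infimum over $\phi$ and $\psi$ gives $\limsup\lambda\le P(\theta_\infty)$.

(ii) This time we use \eqref{scaling} to arrange that $D_A=1$ and $\ve\rho=1$. Then $N:=\rho\to\infty$, $\lbub=b(a)$ and $\theta=(N\cp(a))^{-d/2}$. Since $\lambda\le\lbub$, it suffices to prove $\liminf\lambda/b(a)\ge1$ along any subsequence on which $a$ has a limit $a_\infty\in[0,\infty]$.

If $0<a_\infty<\infty$, fix $a'<a_\infty$. Monotonicity in the radius and Proposition \ref{lower}(ii) give $\liminf\lambda\ge b(a')$. Now let $a'\uparrow a_\infty$.

If $a_\infty=0$, fix $\vartheta>0$ and define $a'$ by $(N\cp(a'))^{-d/2}=\vartheta$. Since $\theta\to0$, we eventually have $a'\le a$. Monotonicity and part (i), applied with the radius $a'$, give $\liminf\lambda\ge\vartheta^{-2/d}P(\vartheta)$. By Proposition \ref{propP}(ii), the right side tends to $K_d=b(0)$ as $\vartheta\to0$.

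If $a_\infty=\infty$, then $\lambda\ge\cp(a)$ by \eqref{known}, and $b(a)\le j^2+\cp(a+1)\sim\cp(a)$.

This proves (ii). For fixed $D_A$, $\rho$ and $a$, both $\ve$ and $\theta$ tend to $0$ with $D_B$, so \eqref{fixeddensity} follows from (ii) and \eqref{bubscale}.
\end{proof}

In three dimensions the two regimes merge into a single formula.

\begin{corollary}\label{cor3}
If $d=3$, then as $D_B/D_A\to0$, uniformly in $\rho$ and $a$,
\[
\lambda=(1+o(1))\,4\pi\rho a\,\bigl(D_B+D_AP(\theta)\bigr).
\]
\end{corollary}

\begin{proof}
It suffices to consider sequences along which $\theta$ converges in $[0,\infty]$. If the limit is positive, use Theorem \ref{main}(i). If it is $0$, note that $\cp(R+a)=\cp(R)+\cp(a)$ for $d=3$. Hence
\[
\lbub=4\pi\rho aD_B+K_3D_A(\ve\rho)^{2/3}=4\pi\rho a\bigl(D_B+D_AK_3\theta^{2/3}\bigr),
\]
and the claim follows from Theorem \ref{main}(ii) and Proposition \ref{propP}(ii).
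\end{proof}

\begin{remark}
(1) Theorem \ref{main} and Proposition \ref{propP} show exactly when Smoluchowski's rate is correct for slow traps. If $\theta\to0$, then $\lbub/\lsm\le C(\ve+\theta^{2/d})\to0$. Thus, along a sequence with $\ve\to0$, we have $\lambda\sim\lsm$ if and only if $\theta\to\infty$ when $d=3$, and if and only if $\liminf\theta\ge\theta_c$ when $d\ge4$. Since $\theta$ is a constant multiple of $\ve(\rho a^d)^{-(d-2)/2}$, a small volume fraction $\rho a^d$ does not by itself justify that rate.

(2) The number $E_L$ is the ground state energy of one hard-core impurity in an ideal Bose gas of density $\rho$, and $\ve\to0$ is the limit of a light impurity. Our lower bounds use $\lambda$ only through the existence of arbitrarily large $L$ for which $E_L$ is nearly as small as $\lambda$. The monotonicity in $a$, the scaling and the Pascal bound hold for $E_L$ too. So Theorem \ref{main} remains true with $\lambda$ replaced by $\liminf_LE_L$ or $\limsup_LE_L$.

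(3) The proof rests on compactness and gives no rate for the error terms.
\end{remark}

\section{Order of the decay rate for arbitrary parameters}\label{sec6}

We now turn to Question \textbf{(B)}. No smallness assumption is made here.

\begin{theorem}\label{order}
For each $d\ge3$ there are constants $0<c_d<C_d<\infty$ such that, for all $D_A,D_B,\rho,a>0$,
\[
c_d\,\lambda_0\le\lambda\le\min\{\lsm,\lbub\}\le C_d\,\lambda_0,
\]
where
\[
\lambda_0:=D_B\rho a^{d-2}+\min\bigl\{D_A\rho a^{d-2},\ D_A^{1-2/d}(\rho D_B)^{2/d}\bigr\}.
\]
\end{theorem}

\begin{proof}
Let
\[
m:=\min\bigl\{D_A\rho\cp(a),\,D_A(\ve\rho)^{2/d}\bigr\}=D_A\rho\cp(a)\min\{1,\theta^{2/d}\}.
\]
Then $\lambda_0$ is comparable to $D_B\rho\cp(a)+m$. Taking $R=(\ve\rho)^{-1/d}$ in the definition of $\lbub$ and using $\cp(R+a)\le2^{d-2}(\cp(R)+\cp(a))$ gives
\[
\lbub\le C\bigl(D_B\rho\cp(a)+D_A(\ve\rho)^{2/d}\bigr).
\]
Together with the formula for $\lsm$, this proves the upper bound.

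Since $\lambda\ge D_B\rho\cp(a)$, the lower bound follows once we show that $\lambda/m$ is bounded away from $0$. Suppose that $\lambda/m\to0$ along a sequence of parameters. The same inequality gives $\lambda/m\ge\ve$, so $\ve\to0$. We may assume that $\theta\to\theta_\infty\in[0,\infty]$. If $\theta_\infty>0$, then $m\le\lsm$ and Theorem \ref{main}(i) give $\liminf\lambda/m\ge P(\theta_\infty)>0$. If $\theta_\infty=0$, then $\lbub\ge K_dm$ by \eqref{bubscale}, and Theorem \ref{main}(ii) gives $\liminf\lambda/m\ge K_d$. In both cases we have a contradiction.
\end{proof}

\end{document}
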